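\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Riesz transform on warped products]{Riesz transform on warped products with an arbitrary warping function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The critical exponent of the Riesz transform $\nabla\Delta^{-1/2}$ is determined on every warped product $dr^2+\psi(r)^2g_N$ of the line with a closed manifold $N$, and on every model manifold, in any dimension $n$. No curvature, doubling or heat kernel hypothesis is made. The exponent is the supremum of those $p$ for which two one-dimensional conditions hold: a weak reverse H\"older inequality for $\psi^{1-n}$, and a Muckenhoupt type condition for the radial factors of the separated harmonic functions. As an application, the Riesz transform is bounded on $L^p$ for $1<p<n$ whenever $\psi$ is non-decreasing, in particular on all Cartan--Hadamard models, and $n$ cannot be increased. For hypersurfaces of revolution the first condition alone decides the exponent.
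\end{abstract}

\maketitle

\section{Introduction and main results}

Let $M$ be a complete Riemannian manifold and $\Delta$ its non-negative Laplace--Beltrami operator. The Riesz transform $\RR=\nabla\Delta^{-1/2}$ is the partial isometry on $L^2$ that vanishes on $\ker\Delta$ and satisfies $\RR\Delta^{1/2}u=\nabla u$ for $u\in W^{1,2}(M)$. Strichartz \cite{Str} asked for which $p$ it is bounded on $L^p$. For $p<2$ the geometry plays no role, by a recent theorem of R.~Chen, Jiang, B.~Li and H.-Q.~Li \cite[Corollary~1.2]{CJLL}.

\begin{lettertheorem}\label{ThA}
On every complete Riemannian manifold, $\RR$ is bounded on $L^p$ for all $1<p\le2$.
\end{lettertheorem}

By interpolation, $\RR$ is thus bounded on $L^p$ for $1<p<p^\star(M)$ and unbounded for $p>p^\star(M)$, where
$$
p^\star(M)=\sup\{p\ge2:\RR\text{ is bounded on }L^p\}
$$
is the critical exponent of $M$.

We compute this exponent for warped products. Let $n\ge2$, let $N$ be a closed connected manifold of dimension $n-1$, and consider the metric
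$$
dr^2+\psi(r)^2g_N,\quad r\in I=(\alpha,\infty),
$$
where $\psi$ is smooth and positive. Either $\alpha=-\infty$ and $M=\R\times N$, or $\alpha=0$, $N$ is the unit sphere and the metric extends smoothly to the pole. In the second case $M$ is called a model manifold. Write
$$
w=\psi^{n-1},\quad \sigma=\frac1w,\quad V=\frac1{\psi^2},\quad d\mu=w\,dr,\quad d\varrho=\sigma\,dr=\sigma^2\,d\mu.
$$
Then $\Delta=L+VB$, where $Lu=-\sigma(wu')'$ and $B$ is the Laplacian of $N$. The distinct eigenvalues of $B$ are denoted by $0=\la_0<\la_1<\cdots$. Norms of functions on $I$ are taken with respect to $\mu$.

Carron, Coulhon and Hassell \cite[Section~8]{CCH} asked under which conditions the boundedness of $\RR$ survives the formation of warped products. The answers known to us for $p>2$ all require some regularity of the geometry. If the Ricci curvature is non-negative, then $p^\star=\infty$ \cite{Bakry}, and P.~Chen, Duong, J.~Li and Yan \cite{CDLY} have recently obtained the same conclusion from a pointwise gradient bound for the heat semigroup. Under volume doubling and the Poincar\'e inequality, $p^\star$ is described by gradient estimates for the heat semigroup \cite{ACDH} and by a reverse H\"older inequality for harmonic functions \cite{AC}. Its value is known for cones \cite{Li}, asymptotically conic manifolds \cite{GH} and manifolds with Euclidean ends \cite{CCH}. Carron \cite[Section~7]{Carron} treated warped ends with quadratic curvature decay, and He \cite{He} treated manifolds satisfying a Sobolev inequality and an integrability condition on the negative Ricci curvature. The operator $L$ with a power weight was studied by Hassell and Sikora \cite{HS}. A general $\psi$ may oscillate, or change by arbitrarily large factors over short distances, and then none of these results applies.

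Our criterion involves two quantities. For a compact interval $J\subset I$, let $3J$ be obtained by attaching to each side of $J$ an interval of measure $\mu(J)$. Only those $J$ for which $3J$ is a compact subinterval of $I$ are considered. Set $\theta(J)=\varrho(3J)/\varrho(I)$, so that $\theta\equiv0$ if $\varrho(I)=\infty$, and define
$$
\A_p=\sup_J\,(1-\theta(J))^{\frac12}\,\mu(J)^{\frac12-\frac1p}\,\frac{\|\sigma\|_{L^p(J)}}{\|\sigma\|_{L^2(3J)}}.
$$
For $\la>0$, let $h_+$ and $h_-$ be the increasing and the decreasing positive solutions of
$$
(wh')'=\la Vwh
$$
that are minimal at $\alpha$ and at $\infty$, respectively, normalized by $w(h_+'h_--h_+h_-')=1$. If $BY=\la Y$, then $h_\pm(r)Y$ are harmonic on $I\times N$. With $D_\la h=(h',\sqrt\la\,h/\psi)$, put
\begin{align*}
\B_p^+(\la)&=\sup_{z<y}\,\mu(z,y)^{\frac12-\frac1p}\left(\frac{h_-(y)}{h_+(y)}\right)^{\frac12}\|D_\la h_+\|_{L^p(\alpha,z)},\\
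\B_p^-(\la)&=\sup_{y<z}\,\mu(y,z)^{\frac12-\frac1p}\left(\frac{h_+(y)}{h_-(y)}\right)^{\frac12}\|D_\la h_-\|_{L^p(z,\infty)},
\end{align*}
and $\B_p=\sup_{j\ge1}\left(\B_p^+(\la_j)+\B_p^-(\la_j)\right)$. Both $\A_2$ and $\B_2$ are always finite. The main result reads as follows.

\begin{theorem}\label{Main}
Let $M$ be a warped product or a model manifold as above, and let $2<p<\infty$.
\begin{itemize}
\item[\rm(i)] If $\RR$ is bounded on $L^p$, then $\A_p+\B_p<\infty$.
\item[\rm(ii)] If $\A_p+\B_p<\infty$, then $\RR$ is bounded on $L^q$ for all $1<q<p$.
\end{itemize}
Consequently,
$$
p^\star(M)=\sup\{p\ge2:\A_p+\B_p<\infty\}.
$$
\end{theorem}

Like the criterion in \cite{ACDH}, the theorem does not decide what happens at $p=p^\star(M)$ itself. An example at the end of the paper shows that $q=p$ cannot be allowed in~(ii).

Separation of variables and suitable test functions give (i). The converse meets two difficulties, because in $L^q$ neither the eigenspaces of $B$ nor the energy scales of $\Delta$ are orthogonal. We deal with the first by observing that, on each eigenspace, the gradient of the resolvent is a sum of two Hardy operators. For Hardy operators a scalar condition at the exponent $p$ improves to a vector-valued estimate at every $q\in(2,p)$, and this estimate can be lifted to $M$. We deal with the second by comparing $\Delta^{1/2}$ with the square roots of the two summands of $\Delta=L+VB$, in the manner of Kalton, Kunstmann and Weis \cite{KKW}. The decay between different scales that this requires comes from an $L^1$ inequality for Schr\"odinger operators, which was used for a related interpolation by Auscher and Ben Ali \cite{ABA}.

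The conditions can often be checked without solving the differential equation.

\begin{corollary}\label{CorMon}
Let $n\ge3$. If $\psi$ is non-decreasing, then $\RR$ is bounded on $L^p$ for all $1<p<n$. This applies to every Cartan--Hadamard model manifold. For each $p>n$ there is such a manifold on which $\RR$ is unbounded on $L^p$.
\end{corollary}

Next, for $\Lambda>0$ let
$$
\kappa(\la)=\sqrt{\la+\tfrac14(n-2)^2\Lambda^2}-\tfrac12(n-2)\Lambda,\qquad
p_\Lambda=\sup\left\{p:\Lambda\left(1-\tfrac np\right)<\kappa(\la_1)\right\}.
$$
This is the exponent found by Li \cite{Li} for the cone $\psi(r)=\Lambda r$.

\begin{corollary}\label{CorLip}
If $|\psi'|\le\Lambda$, then $\B_p<\infty$ for all $2<p<p_\Lambda$. In particular, every complete non-compact hypersurface of revolution in $\R^{n+1}$ satisfies
$$
p^\star(M)=\sup\{p\ge2:\A_p<\infty\}.
$$
If, in addition, its radius $\psi$ is monotone, or first non-decreasing and then non-increasing, then $p^\star(M)=\infty$.
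\end{corollary}

Section~\ref{S2} contains the estimates on the interval $I$, including the proof of Theorem~\ref{Main}(i). Part (ii) is proved in Section~\ref{S3}, and the corollaries in Section~\ref{S4}.

We write $p'=p/(p-1)$, and $d(x,y)$ for the $\mu$-measure of the interval between $x$ and $y$. The notation $a\lesssim b$ means $a\le Cb$, where $C$ may depend on $M$ and on the exponents, but not on the functions, intervals or spectral parameters involved. We write $a\asymp b$ if $a\lesssim b\lesssim a$. A family of operators is $\ell^2$-bounded on $L^q$ if
$$
\Big\|\Big(\sum_i|T_if_i|^2\Big)^{\frac12}\Big\|_q\lesssim\Big\|\Big(\sum_i|f_i|^2\Big)^{\frac12}\Big\|_q
$$
for every finite choice of members $T_i$ and functions $f_i$.

\section{One-dimensional estimates}\label{S2}

\subsection{Green functions}

For a continuous $Q>0$ on $I$, let $G_Q$ be the Green function of $L+Q$ with respect to $\mu$, that is, the increasing limit of the Dirichlet Green functions of compact subintervals. The same symbol denotes the integral operator. We have
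\begin{equation}\label{green}
G_Q(x,y)=G_Q(y,x)=\phi_+(x)\phi_-(y),\quad x\le y,
\end{equation}
where $\phi_+$ is increasing, $\phi_-$ is decreasing, $(w\phi_\pm')'=Qw\phi_\pm$ and $w(\phi_+'\phi_--\phi_+\phi_-')=1$. For $Q=\la V$ these solutions are $h_\pm$. Estimates for $x>y$ are obtained from those for $x<y$ by reversing the direction of $I$, and we only write out the latter. Integrating the equation gives
\begin{equation}\label{flux}
\int_\alpha^xQ\phi_+\,d\mu\le w(x)\phi_+'(x),\qquad \int_IQ\,G_Q(\cdot,y)\,d\mu\le1.
\end{equation}

We also allow complex potentials $\widetilde Q$ with $|\widetilde Q|\le2\re\widetilde Q$. Kato's inequality gives $|G_{\widetilde Q}|\le G_Q$ whenever $\re\widetilde Q\ge Q$. For any two potentials,
\begin{equation}\label{resolvent}
G_{\widetilde Q}=G_Q-G_Q(\widetilde Q-Q)G_{\widetilde Q},
\end{equation}
where the integral converges absolutely by \eqref{flux}. Insert \eqref{green} in \eqref{resolvent}, differentiate in $x$, and eliminate the integral over $(x,\infty)$ between the two equations. The result is
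\begin{equation}\label{wronski}
w(x)\,\partial_xG_{\widetilde Q}(x,y)=\frac{w(x)\phi_+'(x)}{\phi_+(x)}\,G_{\widetilde Q}(x,y)
+\frac1{\phi_+(x)}\int_\alpha^x(\widetilde Q-Q)\,\phi_+\,G_{\widetilde Q}(\cdot,y)\,d\mu
\end{equation}
for $x<y$, where $\phi_+$ belongs to $Q$.

Since $M$ is complete and a pole has zero capacity, $C_c^\infty(I\times N)$ is dense in $W^{1,2}(M)$. Hence, on the eigenspace of $B$ with eigenvalue $\la$, the operator $\Delta$ acts as the Friedrichs extension $H_\la$ of $L+\la V$, and $(H_\la+k^2)^{-1}=G_{\la V+k^2}$. Let $R_\la=D_\la H_\la^{-1/2}$ be the corresponding partial isometry, where $D_0u=u'$. By the spectral theorem,
\begin{equation}\label{subord}
R_\la=\frac2\pi\int_0^\infty D_\la G_{\la V+k^2}\,dk,
\end{equation}
and both this improper integral and its adjoint converge strongly in $L^2$.

If $\la>0$, then $G_{\la V}(\cdot,y)$ represents evaluation at $y$ in the completion of $C_c^\infty(I)$ under the norm $\|D_\la u\|_2$. In particular,
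\begin{equation}\label{energy}
\|D_\la G_{\la V}(\cdot,y)\|_2^2=G_{\la V}(y,y)=\sup_{u\in C_c^\infty(I)}\frac{|u(y)|^2}{\|D_\la u\|_2^2}.
\end{equation}
This shows that $\B_2\le2$. By H\"older's inequality, $\B_p<\infty$ therefore implies $\B_q<\infty$ for $2\le q\le p$.

If $\la=0$, then $\Pi=R_0R_0^*$ is the orthogonal projection onto the closure of $\{u':u\in C_c^\infty(I)\}$. Its kernel consists of the multiples of $\sigma$ that lie in $L^2$. Thus
\begin{equation}\label{proj}
\Pi(\sigma\chi_{3J})=\sigma\chi_{3J}-\theta(J)\sigma,\qquad \|\Pi(\sigma\chi_{3J})\|_2^2=(1-\theta(J))\,\varrho(3J).
\end{equation}

Finally, we recall a standard fact. If $e^{-tA}$ is a symmetric sub-Markovian semigroup and $1<q<\infty$, then $A$ has a bounded $H^\infty$ calculus of angle less than $\pi/2$ on $L^q$ \cite{Cowling}. It follows, see \cite{KW}, that the families
\begin{equation}\label{markov}
\{(1+a^2A)^{-1}\}_{a>0},\quad\{aA^{1/2}(1+a^2A)^{-1}\}_{a>0},\quad\{a^2A(1+a^2A)^{-1}\}_{a>0}
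\end{equation}
are $\ell^2$-bounded on $L^q$. It also follows that, for $\eta(z)=z(1+z)^{-2}$,
\begin{equation}\label{square}
\Big\|\Big(\sum_{i\in\mathbb Z}|\eta(4^ia^2A)f|^2\Big)^{\frac12}\Big\|_q\lesssim\|f\|_q,\quad a>0.
\end{equation}

\subsection{Test functions}

The functions on which we test $R_\la$ lie in $L^2$ but need not lie in $L^p$. The next lemma allows us to use them nevertheless.

\begin{lemma}\label{LemTest}
Let $\la\ge0$ and $2<p<\infty$, and suppose that $R_\la$ is bounded on $L^p$ with norm $C_0$. Let $S\subset I$ consist of one or two points, and let $g\in L^2$ satisfy $|g|\le\|g\|_2\,d(\cdot,S)^{-1/2}$. Then
$$
\|R_\la g\|_{L^p(\{d(\cdot,S)>m\})}\lesssim C_0\,m^{\frac1p-\frac12}\|g\|_2,\quad m>0.
$$
\end{lemma}

\begin{proof}
Split $g=g_0+\sum_{y\in S}g_y$ into pieces with disjoint supports, where $g_y$ lives on $\{d(\cdot,y)\le m/2\}$ and $g_0$ on the rest of $I$. Then
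$$
\|g_0\|_p\le\|g_0\|_\infty^{1-\frac2p}\|g\|_2^{\frac2p}\lesssim m^{\frac1p-\frac12}\|g\|_2,\qquad\|g_y\|_1\le m^{\frac12}\|g\|_2.
$$
Let $x<y$ with $d(x,y)>m$, and let $E=\{t<y:m/2<d(t,y)<m\}$. By \eqref{green}, each component of $D_\la G_{\la V+k^2}(x,t)$, with $D_\la$ acting in $x$, is non-negative and decreasing in $t>x$. The set $E$ lies between $x$ and the support of $g_y$, so \eqref{subord} gives
$$
|R_\la g_y(x)|\le\frac{\|g_y\|_1}{\mu(E)}\,|R_\la\chi_E(x)|
$$
for almost all such $x$. The right-hand side has $L^p$ norm at most $C_0\|g_y\|_1(m/2)^{1/p-1}$. The points $x>y$ are handled symmetrically, and the lemma follows.
\end{proof}

\begin{proposition}\label{PropNec}
If $2<p<\infty$ and $\RR$ is bounded on $L^p(M)$, then $\A_p+\B_p<\infty$.
\end{proposition}

\begin{proof}
On the closed manifold $N$ we have $\|\nabla Y\|_p\asymp\|B^{1/2}Y\|_p$ \cite{Str}. By applying $\RR$ to products $f(r)Y$ with $BY=\la_jY$, we see that the operators $R_{\la_j}$, $j\ge0$, are uniformly bounded on $L^p$.

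Let $\la=\la_j>0$ and $y\in I$. Put $F=D_\la G_{\la V}(\cdot,y)$ and $g=R_\la^*F$. Then $R_\la g=F$, and $\|g\|_2^2=h_+(y)h_-(y)$ by \eqref{energy}. Since $\langle D_\la u,F\rangle=u(y)$, formula \eqref{subord} yields
$$
g=\frac2\pi\int_0^\infty G_{\la V+k^2}(\cdot,y)\,dk.
$$
So $g$ is non-negative and decreases away from $y$, and Lemma~\ref{LemTest} applies with $S=\{y\}$. For $z<y$ and $m=\mu(z,y)$ it gives
$$
h_-(y)\|D_\la h_+\|_{L^p(\alpha,z)}\lesssim m^{\frac1p-\frac12}(h_+(y)h_-(y))^{\frac12}.
$$
Thus $\B_p^+(\la_j)\lesssim1$, and likewise $\B_p^-(\la_j)\lesssim1$.

Now let $\la=0$ and $3J=[a,b]$. Put $F=\sigma\chi_{3J}$ and $g=R_0^*F$. Since $\langle u',F\rangle=u(b)-u(a)$,
$$
g=\frac2\pi\int_0^\infty\left(G_{k^2}(\cdot,b)-G_{k^2}(\cdot,a)\right)dk.
$$
By \eqref{green}, the integrand is negative and decreasing on $(\alpha,a)$, increasing on $(a,b)$, and positive and decreasing on $(b,\infty)$. Hence $|g|\ge|g(x)|$ on an interval joining $x$ to $a$ or to $b$, and Lemma~\ref{LemTest} applies with $S=\{a,b\}$ and $m=\mu(J)$. Since $R_0g=\Pi F$ and $\|g\|_2=\|\Pi F\|_2$, it follows from \eqref{proj} that
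$$
(1-\theta(J))\|\sigma\|_{L^p(J)}\lesssim\mu(J)^{\frac1p-\frac12}\big((1-\theta(J))\varrho(3J)\big)^{\frac12}.
$$
This says that $\A_p<\infty$.
\end{proof}

\subsection{Radial functions}

We need the boundedness of $R_0$ for a general weight, and include a proof. It follows the Calder\'on--Zygmund scheme for gradients of \cite{AC}, with the following lemma in place of heat kernel estimates.

\begin{lemma}\label{LemL1}
If a real function $b$ in the domain of $L^{1/2}$ vanishes outside a set $\Omega$ of finite measure, then $\|L^{1/2}b\|_1\le4\mu(\Omega)^{1/2}\|L^{1/2}b\|_2$.
\end{lemma}

\begin{proof}
Suppose first that $b\ge0$. The semigroup $P_t=e^{-tL^{1/2}}$ is sub-Markovian, so $\int_{I\setminus\Omega}P_tb\,d\mu\le\int_\Omega(b-P_tb)\,d\mu$. Therefore
$$
\|b-P_tb\|_1\le2\int_\Omega|b-P_tb|\,d\mu\le2t\,\mu(\Omega)^{\frac12}\|L^{1/2}b\|_2.
$$
Divide by $t$ and use Fatou's lemma. In general, apply this to the positive and negative parts of $b$, and recall that $\|L^{1/2}b\|_2=\|b'\|_2$.
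\end{proof}

\begin{proposition}\label{PropRad}
If $2<q<p$ and $\A_p<\infty$, then $R_0$ is bounded on $L^q$.
\end{proposition}

\begin{proof}
It suffices to prove $\|R_0^*F\|_{q'}\lesssim\|F\|_{q'}$ for real $F\in C_c(I)$. Let $\mathcal M$ be the non-centered maximal operator of $\mu$ on $I$, and put
$$
\Omega_j=\{\mathcal M(|F|^{p'})>2^{jp'}\},\qquad e_j=\mu(\Omega_j)+4^{-j}\int_{I\setminus\Omega_j}|F|^2\,d\mu,\quad j\in\mathbb Z.
$$
Since $p'<q'<2$ and $|F|\le2^j$ outside $\Omega_j$, the maximal theorem gives
\begin{equation}\label{ej}
\sum_j2^{jq'}e_j\lesssim\|F\|_{q'}^{q'}.
\end{equation}
We claim that there are $b_j$ in the domain of $L^{1/2}$ such that
\begin{equation}\label{claim}
\mu(\{b_j\ne0\})\le3\mu(\Omega_j),\qquad\|\Pi(F-b_j')\|_2^2\lesssim4^je_j.
\end{equation}

Assume first that $\varrho(I)=\infty$. Let $b_j=0$ outside $\Omega_j$. On a component of $\Omega_j$ that reaches an end of $I$, let $b_j'=F$. On any other component $(a,b)$, let
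$$
b_j'=F-c\sigma,\qquad c=\frac1{\varrho(a,b)}\int_a^bF\,dr,
$$
so that $b_j$ vanishes at $a$ and $b$. Then $b_j$ is bounded, and $\|b_j'\|_2\le\|F\|_2$. Hence $b_j$, viewed as a radial function, belongs to $W^{1,2}(M)$.

Decompose $(a,b)$ into Whitney intervals $J$ with $2\mu(J)\le d(J,\{a,b\})\lesssim\mu(J)$. The intervals $3J$ lie in $(a,b)$ and have bounded overlap. As $a,b\notin\Omega_j$, we have $\|F\|_{L^{p'}(J)}\lesssim2^j\mu(J)^{1/p'}$. The hypothesis now gives
\begin{equation}\label{whitney}
\int_a^b|F|\,dr\le\sum_J\|F\|_{L^{p'}(J)}\|\sigma\|_{L^p(J)}
\lesssim2^j\sum_J\mu(J)^{\frac12}\varrho(3J)^{\frac12}
\lesssim2^j\big(\mu(a,b)\varrho(a,b)\big)^{\frac12}.
\end{equation}
Thus $\|c\sigma\|^2_{L^2(a,b)}\lesssim4^j\mu(a,b)$. Summing over the components, we obtain $\|F-b_j'\|_2^2\lesssim4^je_j$, and \eqref{claim} follows.

Assume next that $\varrho(I)<\infty$. Then $I=\R$, and both ends have infinite $\mu$-measure by the Cauchy--Schwarz inequality. Choose $o$ with $\varrho(-\infty,o)=\varrho(I)/2$. In a component not containing $o$, all the Whitney intervals have $\theta(J)\le1/2$, so the construction and \eqref{whitney} are unchanged. If some component contains $o$, let $J$ be its closure. As its contribution to $b_j$ we take the function that vanishes outside $3J$ and has derivative
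$$
F\chi_J-c\sigma\chi_{3J},\qquad c=\frac1{\varrho(3J)}\int_JF\,dr.
$$
By \eqref{proj}, H\"older's inequality and the hypothesis,
$$
\|\Pi(c\sigma\chi_{3J})\|_2^2\le\|F\|_{L^{p'}(J)}^2\,\frac{(1-\theta(J))\|\sigma\|_{L^p(J)}^2}{\varrho(3J)}
\lesssim4^j\mu(J)^{\frac2{p'}+\frac2p-1}=4^j\mu(J).
$$
So \eqref{claim} holds in this case too.

Put $f_j=R_0^*(F-b_j')$. Then $\|f_j\|_2^2\lesssim4^je_j$, and $f_j=R_0^*F$ for large $j$. Since $f_{j+1}-f_j=L^{1/2}(b_j-b_{j+1})$, Lemma~\ref{LemL1} gives $\|f_{j+1}-f_j\|_1\lesssim2^j(e_j+e_{j+1})$. Therefore
$$
\mu(\{|R_0^*F|>2^{j+1}\})\le4^{-j}\|f_j\|_2^2+2^{-j}\sum_{i\ge j}\|f_{i+1}-f_i\|_1\lesssim\sum_{i\ge j}2^{i-j}e_i.
$$
Multiply by $2^{jq'}$, sum over $j$ using $q'>1$, and apply \eqref{ej}.
\end{proof}

\subsection{Hardy operators}

We use Muckenhoupt's theorem \cite{Muck} in the following form.

\begin{lettertheorem}\label{ThB}
If $U,\phi\ge0$ on $\R$, then the operator $f\mapsto U(x)\int_x^\infty\phi f\,dy$ has norm at most $2\sup_z\|U\|_{L^2(-\infty,z)}\|\phi\|_{L^2(z,\infty)}$ on $L^2(\R)$.
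\end{lettertheorem}

The next lemma is the self-improvement described in the introduction. In it, all norms refer to Lebesgue measure.

\begin{lemma}\label{LemHardy}
Let $2<q<p<\infty$. The operators $Kf(x)=U(x)\int_x^\infty\phi f\,dy$, where $U,\phi\ge0$ satisfy
\begin{equation}\label{weakM}
\|U\|_{L^p(-\infty,z)}\,\phi(y)\le(y-z)^{-\frac1{p'}},\quad z<y,
\end{equation}
form an $\ell^2$-bounded family on $L^q(\R)$.
\end{lemma}

\begin{proof}
Choose $(p/2)'<\tau<\tau_1<(q/2)'$. Given $0\le\om_0\in L^{(q/2)'}$, let $\om=(\mathcal M\om_0^{\tau_1})^{1/\tau_1}$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. Then $\om\ge\om_0$ and $\|\om\|_{(q/2)'}\lesssim\|\om_0\|_{(q/2)'}$. Moreover, $\om^\tau$ is an $A_1$ weight with a uniform constant \cite{CR}. By duality, it suffices to show that the operators $K$ are uniformly bounded on $L^2(\om)$. By Theorem~\ref{ThB}, this follows from
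\begin{equation}\label{strongM}
\int_{-\infty}^zU^2\om\,dx\int_z^\infty\frac{\phi^2}{\om}\,dy\lesssim1,\quad z\in\R.
\end{equation}

Fix $z$, and for $i,l\in\mathbb Z$ put
$$
a_i^2=\int_{z-2^{i+1}}^{z-2^i}U^2\om\,dx,\quad b_l^2=\int_{z+2^l}^{z+2^{l+1}}\frac{\phi^2}\om\,dy,\quad
\om_i^\tau=2^{-i-2}\int_{z-2^{i+1}}^{z+2^{i+1}}\om^\tau\,dx.
$$
The $A_1$ condition gives $\om\gtrsim\om_i$ on $(z-2^{i+1},z+2^{i+1})$. Use H\"older's inequality, and then \eqref{weakM} with $z-2^i$ in place of $z$, to obtain
$$
a_i^2b_l^2\lesssim(2^i+2^l)^{-\frac2{p'}}\,2^{i(1-\frac2p)}\,2^l\,\frac{\om_i}{\om_l}.
$$
If $i\ge l$, then $\om_i\lesssim\om_l$, and the right-hand side is $\lesssim2^{l-i}$. If $i<l$, then $\om_i\le2^{(l-i)/\tau}\om_l$, and it is $\lesssim2^{-(l-i)(1-2/p-1/\tau)}$. Since $1/\tau<1-2/p$, there is $\varepsilon>0$ such that
$$
a_ib_l\lesssim2^{-\varepsilon|i-l|},\quad i,l\in\mathbb Z.
$$
We may assume that neither sequence vanishes identically, and then both are bounded. Choose $i_0$ and $l_0$ with $2a_{i_0}\ge\sup_ia_i$ and $2b_{l_0}\ge\sup_lb_l$. Then
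$$
a_i^2b_l^2\le4(a_ib_{l_0})(a_{i_0}b_l)\lesssim2^{-\varepsilon|i-l_0|}\,2^{-\varepsilon|i_0-l|}.
$$
Summing over $i$ and $l$ gives \eqref{strongM}.
\end{proof}

\begin{proposition}\label{PropRes}
Let $2<q<p$ and $\A_p+\B_p<\infty$. Then the operators
$$
k\,\partial_rG_{\zeta V+k^2}\quad\text{and}\quad k\,\zeta^{1/2}\psi^{-1}G_{\zeta V+k^2},
$$
where $k>0$ and either $\zeta\in\{0,\la_1\}$ or $|\arg(\zeta-\la_1)|<\pi/4$, form an $\ell^2$-bounded family on $L^q(\mu)$.
\end{proposition}

\begin{proof}
We first reduce to the case where $\zeta$ is an eigenvalue. For $\zeta\ne0$, let $\la$ be the largest $\la_j$ not exceeding $\re\zeta$. By Weyl's law, the ratios $\la_{j+1}/\la_j$, $j\ge1$, are bounded, so $|\zeta|\lesssim\la$. Put $Q=\la V+k^2$ and $\widetilde Q=\zeta V+k^2$. Then $|G_{\widetilde Q}|\le G_Q$, and \eqref{wronski} and \eqref{flux} give, for $x<y$,
$$
w(x)|\partial_xG_{\widetilde Q}(x,y)|\le\phi_-(y)\left(w(x)\phi_+'(x)+|\zeta-\la|\int_\alpha^xV\phi_+\,d\mu\right)\lesssim w(x)\,\partial_xG_Q(x,y).
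$$
Hence all the kernels in question are dominated by a fixed multiple of the kernels $k|D_\la G_Q(x,y)|$, with $\la=\la_j$, $j\ge0$, and $Q=\la V+k^2$.

Fix $q<q_1<p$. We claim that
\begin{equation}\label{size}
k\,\|D_\la G_Q(\cdot,y)\|_{L^{q_1}(\alpha,z)}\lesssim\mu(z,y)^{-\frac1{q_1'}},\quad z<y.
\end{equation}
By \eqref{green}, the part $x<y$ of the kernel has the form $U(x)\phi(y)$. After the change of variable that turns $\mu$ into Lebesgue measure, and extension by zero, \eqref{size} is condition \eqref{weakM} for the exponent $q_1$, up to a constant. So \eqref{size}, its mirror image and Lemma~\ref{LemHardy} prove the proposition.

Let $\la=0$. The operators $k\,\partial_rG_{k^2}=R_0\,kL^{1/2}(L+k^2)^{-1}$ are uniformly bounded on $L^{q_1}$, by Proposition~\ref{PropRad} and \eqref{markov}. Testing them on $\chi_{(z,y)}$ gives \eqref{size}, because $\phi_-$ is decreasing.

Let $\la>0$ and $m=\mu(z,y)$, and let $y_0$ be the point of $(z,y)$ with $\mu(z,y_0)=m/2$. Apply \eqref{wronski} to the pair of potentials $\la V$ and $Q$. It shows that $G_Q(\cdot,y)/h_+$ increases on $(\alpha,y)$. Thus, with $\gamma=G_Q(y_0,y)/h_+(y_0)$,
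$$
G_Q(x,y)\le\gamma h_+(x),\quad x<y_0.
$$
For the same $x$, formula \eqref{wronski}, the inequality $G_Q\le G_{k^2}$ and \eqref{flux} give
$$
0\le\partial_xG_Q(x,y)\le\gamma h_+'(x)+\sigma(x)k^2\int_\alpha^xG_{k^2}(\cdot,y)\,d\mu\le\gamma h_+'(x)+\partial_xG_{k^2}(x,y).
$$
The last term has already been estimated. To bound $\gamma$, note that
$$
G_Q(y_0,y)\le G_Q(y_0,y_0)\le h_+(y_0)h_-(y_0),\qquad
\frac m2\,k^2G_Q(y_0,y)\le k^2\int_{y_0}^yG_Q(\cdot,y)\,d\mu\le1.
$$
The geometric mean of these bounds gives $k\gamma\le(2/m)^{1/2}(h_-(y_0)/h_+(y_0))^{1/2}$. Consequently,
$$
k\gamma\,\|D_\la h_+\|_{L^{q_1}(\alpha,z)}\lesssim\B_{q_1}\,m^{-\frac12}\,m^{\frac1{q_1}-\frac12}=\B_{q_1}\,m^{-\frac1{q_1'}},
$$
and \eqref{size} follows.
\end{proof}

\section{Proof of Theorem~\ref{Main}}\label{S3}

Throughout this section we assume that $\A_p+\B_p<\infty$.

\subsection{Summation over the eigenspaces}

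We use the operator-valued calculus of Kalton and Weis \cite[Theorem~4.4]{KW}.

\begin{lettertheorem}\label{ThC}
Let $T$ be a sectorial operator on a Banach space, with a bounded $H^\infty$ calculus on some sector. Let $\Phi$ be a holomorphic function on a larger sector whose values are bounded operators commuting with the resolvent of $T$. If the range of $\Phi$ is $R$-bounded, then $\Phi(T)$ is bounded. Its norm is controlled by the two angles, the constant of the calculus and the $R$-bound.
\end{lettertheorem}

On $L^q(M;\ell^2)$, $R$-boundedness is equivalent to $\ell^2$-boundedness, by the Khintchine--Kahane inequality.

\begin{proposition}\label{PropLift}
For $2<q<p$, the operators
$$
k\,\partial_r(\Delta+k^2)^{-1}\quad\text{and}\quad k\,\psi^{-1}B^{1/2}(\Delta+k^2)^{-1},\quad k>0,
$$
form an $\ell^2$-bounded family on $L^q(M)$.
\end{proposition}

\begin{proof}
The projections $P_0$ and $P_1$ onto the first two eigenspaces of $B$ have finite rank and are bounded on $L^q(N)$. On their ranges the assertion follows from Proposition~\ref{PropRes} and Fubini's theorem.

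Let $X$ be the range of $1-P_0-P_1$ in $L^q(M;\ell^2)$, and let $T=B-\la_1$ on $X$. Take a smooth function $\beta$ that vanishes on a neighborhood of $[0,\la_1]$ and equals $1$ on $[\la_2,\infty)$. If $f$ is bounded and holomorphic on a sector around the positive axis, then $\beta(\la)f(\la-\la_1)$ satisfies Mikhlin's conditions of every order. By the multiplier theorem on compact manifolds \cite{SS}, $\beta(B)f(B-\la_1)$ is bounded on $L^q(N)$, with norm $\lesssim\|f\|_\infty$. The bound extends to $L^q(M;\ell^2)$ by Fubini's theorem and the Marcinkiewicz--Zygmund theorem. Hence $T$ has a bounded $H^\infty$ calculus on every sector.

Given finitely many $k_i>0$, define for $|\arg z|<\pi/4$
$$
\Phi(z)(f_i)_i=\big(k_i\,\partial_rG_{(\la_1+z)V+k_i^2}f_i\big)_i.
$$
These operators act in the variable $r$ only, so they commute with the resolvent of $T$. Their kernels are holomorphic in $z$ and, by the proof of Proposition~\ref{PropRes}, locally dominated by kernels of bounded operators. Thus $\Phi$ is holomorphic. By that proposition, the range of $\Phi$ is $R$-bounded, uniformly in the choice of the $k_i$. Theorem~\ref{ThC} shows that $\Phi(T)$ is bounded, with the same uniformity.

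On the eigenspace with eigenvalue $\la_j$, $j\ge2$, the operator $\Phi(T)$ acts as $\Phi(\la_j-\la_1)$. Smooth spectral truncations in $B$ converge both in $L^2$ and in $L^q$, so $\Phi(T)$ is the diagonal operator with entries $k_i\partial_r(\Delta+k_i^2)^{-1}$. The second family is treated in the same way, with $(\la_1+z)^{1/2}\psi^{-1}$ in place of $\partial_r$.
\end{proof}

\subsection{Summation over the energies}

Each of the operators $L$ and $VB$ generates a symmetric sub-Markovian semigroup on $L^2(M)$, the first acting in $r$ and the second on each fibre.

\begin{proposition}\label{PropComp}
Let $2<q<p$, and let $A$ be either $L$ or $VB$. Then
$$
\|A^{1/2}u\|_q\lesssim\|\Delta^{1/2}u\|_q,\quad u\in W^{1,2}(M).
$$
\end{proposition}

\begin{proof}
For $a,b>0$ define
$$
S_{a,b}=ab\,A(1+a^2A)^{-1}(1+b^2\Delta)^{-1}.
$$
We show that there is $\delta>0$ such that, for each $\rho>0$,
\begin{equation}\label{decay}
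\{S_{\rho b,b}\}_{b>0}\ \text{ has $\ell^2$-bound }\lesssim\min\{\rho,1/\rho\}^\delta\ \text{ on $L^2(M)$ and on $L^q(M)$.}
\end{equation}
For $\rho\ge1$ this follows from \eqref{markov}, since $S_{a,b}=\frac ba\,a^2A(1+a^2A)^{-1}(1+b^2\Delta)^{-1}$.

Let $\rho<1$, fix $q<q_1<p$, and write $k=1/b$. We have
$$
S_{a,b}=aA^{1/2}(1+a^2A)^{-1}\cdot kA^{1/2}(\Delta+k^2)^{-1}.
$$
Here $A^{1/2}=\psi^{-1}B^{1/2}$ if $A=VB$, and $A^{1/2}=R_0^*\partial_r$ if $A=L$. Theorem~\ref{ThA}, applied to radial functions, shows that $R_0^*$ is bounded on $L^{q_1}$. By \eqref{markov} and Proposition~\ref{PropLift}, the whole family $\{S_{a,b}\}$ is therefore $\ell^2$-bounded on $L^{q_1}(M)$.

Now restrict $S_{a,b}$ to the eigenspace with eigenvalue $\la$, and put $Q=\la V+k^2$. The restriction is an operator on functions of $r$, bounded on $L^{q_1}(\mu)$ uniformly in $\la$, $a$ and $b$. It equals
$$
\frac ab\,(1+a^2\la V)^{-1}\la VG_Q\quad\text{if }A=VB,\qquad
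\frac ab\,(1+a^2L)^{-1}(1-QG_Q)\quad\text{if }A=L,
$$
where the second formula comes from \eqref{resolvent}. By \eqref{flux}, its norm on $L^1(\mu)$ is at most $2a/b$ in both cases. The Riesz--Thorin theorem then bounds its norm on $L^2(\mu)$ by a constant times $(a/b)^{\delta_0}$, for some $\delta_0>0$. The eigenspaces are orthogonal, so the same bound holds on $L^2(M)$, where it is also an $\ell^2$-bound. Interpolation between $L^2(M;\ell^2)$ and $L^{q_1}(M;\ell^2)$ gives \eqref{decay}.

Let $f=\Delta^{1/2}u\in L^q$ and $g\in L^2\cap L^{q'}$. With $\eta$ as in \eqref{square}, the integral
$$
c=\int_0^\infty\frac{b\,z^{1/2}}{1+b^2z}\,\eta(b^2z)\,\frac{db}b
$$
is positive and independent of $z>0$. Apply the spectral theorem to $A$ and then to $\Delta$, noting that $A$ annihilates $\ker\Delta$. This gives
$$
c^2\langle A^{1/2}u,g\rangle=\int_0^\infty\!\!\int_0^\infty\big\langle S_{\rho b,b}\,\eta(b^2\Delta)f,\ \eta(\rho^2b^2A)g\big\rangle\,\frac{db}b\,\frac{d\rho}\rho,
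$$
and the integral converges absolutely by the $L^2$ case of \eqref{decay}. Write $b=2^ib_0$ with $i\in\mathbb Z$ and $1\le b_0<2$, and use the Cauchy--Schwarz inequality in $i$ and H\"older's inequality on $M$. By \eqref{decay} and \eqref{square}, the inner integral is $\lesssim\min\{\rho,1/\rho\}^\delta\|f\|_q\|g\|_{q'}$. Integration in $\rho$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Part (i) is Proposition~\ref{PropNec}. In (ii) we may assume $2<q<p$, by Theorem~\ref{ThA}. Let $u\in W^{1,2}(M)$. Apply Proposition~\ref{PropRad} on each radial line, the boundedness of the Riesz transform of $N$ on each fibre, and then Proposition~\ref{PropComp}. We get
$$
\|\nabla u\|_q\le\|\partial_ru\|_q+\|\psi^{-1}\nabla_Nu\|_q
\lesssim\|L^{1/2}u\|_q+\|(VB)^{1/2}u\|_q\lesssim\|\Delta^{1/2}u\|_q.
$$
Given $f\in L^2\cap L^q$, take $u_\varepsilon=(\Delta^{1/2}+\varepsilon)^{-1}f$. Then $\|\Delta^{1/2}u_\varepsilon\|_q\le2\|f\|_q$, and $\nabla u_\varepsilon\to\RR f$ in $L^2$ as $\varepsilon\to0^+$. Fatou's lemma yields $\|\RR f\|_q\lesssim\|f\|_q$.
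\end{proof}

\section{Monotone and Lipschitz warping functions}\label{S4}

In this section the points of $I$ are labelled by the variable $s$ with $ds=dr/\psi$, and a dot denotes $d/ds$. Fix $\la=\xi^2\ge\la_1$. Then $d\mu=\psi^n\,ds$, $(\log\psi)^{\textstyle\cdot}=\psi'$ and $(\psi^{n-2}\dot h_\pm)^{\textstyle\cdot}=\la\psi^{n-2}h_\pm$. The positive function $v=\dot h_+/h_+$ satisfies
\begin{equation}\label{riccati}
\dot v=\la-(n-2)\psi'v-v^2.
\end{equation}
In both corollaries the range of $s$ is unbounded below, and we shall check that
\begin{equation}\label{two}
v\lesssim\xi,\qquad h_+h_-\lesssim\xi^{-1}\psi^{2-n}.
\end{equation}
These bounds imply
\begin{equation}\label{reduced}
\B_p^+(\la)\lesssim\sup_{z<y}\frac{\xi^{\frac12}\,\mu(z,y)^{\frac12-\frac1p}}{h_+(y)\,\psi(y)^{\frac n2-1}}\left(\int_{-\infty}^zh_+^p\,\psi^{n-p}\,ds\right)^{\frac1p}.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{CorMon}]
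Let $2<p<n$. Since $\sigma$ is non-increasing, its supremum over $J$ is at most its infimum over the left third of $3J$. Hence $\A_p\le1$.

The functions $h_-/\psi$ and $|h_-'|=\sigma\cdot w|h_-'|$ are non-increasing, and therefore so is $|D_\la h_-|$. For $y<z$ this gives
$$
\|D_\la h_-\|_{L^p(z,\infty)}\le\mu(y,z)^{\frac1p-\frac12}\|D_\la h_-\|_{L^2(y,\infty)}.
$$
By \eqref{energy}, $\B_p^-(\la)\le1$.

Next we verify \eqref{two}. By \eqref{riccati}, $\dot v\le\xi^2-v^2$. If $v>\xi$ at some point, then $v$ would blow up at a finite smaller value of $s$. Hence $v\le\xi$. Further, every real $u\in C_c^\infty(I)$ satisfies
$$
\|D_\la u\|_2^2\ge\psi(y)^{n-2}\int_{s>y}(\dot u^2+\xi^2u^2)\,ds\ge\xi\,\psi(y)^{n-2}u(y)^2,
$$
so the second bound in \eqref{two} follows from \eqref{energy}.

The function $E=h_+^p\psi^{n-p}$ is increasing. We claim that $E(s+1/\xi)\ge(1+c)E(s)$ for some $c=c(n,p)>0$, whenever both points lie in the range of $s$. This is clear if $\psi(s+1/\xi)\ge2\psi(s)$. Otherwise, integrating the equation gives $\dot h_+(t)\ge2^{2-n}\xi^2(t-s)h_+(s)$ for $s\le t\le s+1/\xi$. Then $h_+(s+1/\xi)\ge(1+2^{1-n})h_+(s)$, and the claim follows.

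Since $\mu(z,y)\le\psi(y)^n(y-z)$, the expression in \eqref{reduced} is at most
$$
\xi^{\frac12}(y-z)^{\frac12-\frac1p}\left(\int_{-\infty}^z\frac{E(s)}{E(y)}\,ds\right)^{\frac1p}
\lesssim\big(\xi(y-z)\big)^{\frac12-\frac1p}e^{-c_1\xi(y-z)}\lesssim1
$$
for some $c_1>0$. Thus $\B_p<\infty$ for all $2<p<n$, and Theorem~\ref{Main} gives the first assertion. A model manifold is Cartan--Hadamard precisely when $\psi$ is convex, and then $\psi'\ge1$.

For the last assertion, return to the variable $r$ and take a convex $\psi$ with $\psi'=\Lambda>1$ for large $r$. For $\la=\la_1$ and $a=\kappa(\la_1)/\Lambda$, we have $h_+\asymp r^a$ and $h_-\asymp r^{2-n-a}$ as $r\to\infty$. With $z$ fixed and $y\to\infty$, the expression defining $\B_p^+(\la_1)$ is comparable to $y^{1-n/p-a}$. Since $a\to0$ as $\Lambda\to\infty$, it is unbounded for any given $p>n$ once $\Lambda$ is large. Theorem~\ref{Main}(i) completes the proof.
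\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorLip}]
Now $s$ ranges over all of $\R$, so by symmetry it suffices to bound $\B_p^+(\la)$. Write $\kappa=\kappa(\la)$, and note that $\kappa\asymp\xi$ for $\la\ge\la_1$. The numbers $\kappa$ and $\la/\kappa$ are the positive roots of $\la-(n-2)\Lambda v-v^2$ and $\la+(n-2)\Lambda v-v^2$, respectively. By \eqref{riccati},
$$
\kappa\le v\le\la/\kappa,
$$
since otherwise $v$ would vanish or blow up at a finite smaller value of $s$. The Wronskian relation gives $\psi^{n-2}h_+h_-v\le1$, and \eqref{two} follows.

Put $E_\gamma=h_+\psi^\gamma$. The logarithmic derivatives of $E_0$ and $vE_{n-2}$ are $v$ and $\la/v$, and both are at least $\kappa$. Since $v\asymp\xi$, it follows that
$$
E_\gamma(s)\lesssim e^{-\kappa(t-s)}E_\gamma(t),\quad s<t,\quad0\le\gamma\le n-2.
$$
For $\gamma<0$ the same holds with $\kappa+\gamma\Lambda$ in place of $\kappa$. If $2<p<p_\Lambda$, then the rate is at least $c\xi$ for both $\gamma=\frac np-1$ and $\gamma=\frac n2-1$, with $c>0$ independent of $\la\ge\la_1$. Hence
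$$
\left(\int_{-\infty}^zh_+^p\,\psi^{n-p}\,ds\right)^{\frac1p}\lesssim\xi^{-\frac1p}E_{\frac np-1}(z),
$$
and, for $z\le t\le y$,
$$
E_{\frac np-1}(z)\,\psi(t)^{\frac n2-\frac np}\lesssim e^{-c\xi(t-z)}E_{\frac n2-1}(t)\lesssim e^{-c\xi(y-z)}E_{\frac n2-1}(y).
$$
Since $\mu(z,y)\le(y-z)\max_{[z,y]}\psi^n$, the expression in \eqref{reduced} is
$$
\lesssim\big(\xi(y-z)\big)^{\frac12-\frac1p}e^{-c\xi(y-z)}\lesssim1.
$$
Thus $\B_p<\infty$.

For a hypersurface of revolution, $N$ is the unit sphere and $\psi$ is the distance to the axis as a function of arc length. So we may take $\Lambda=1$, and $\la_1=n-1$ gives $\kappa(\la_1)=1$ and $p_\Lambda=\infty$. Under the additional hypothesis, the supremum of $\sigma$ over $J$ is at most its infimum over one of the outer thirds of $3J$. Hence $\A_p\le1$ for every $p>2$.
\end{proof}

We close with the example announced after Theorem~\ref{Main}. Let $n\ge3$, let $N$ be the unit sphere, and let $\psi$ satisfy $|\psi'|\le1$ on $\R$ and $\psi(r)=|r|$ for $|r|\ge1$. Then $\B_n<\infty$ by Corollary~\ref{CorLip}. In the variable $t=\int_0^rw$ we have $\sigma\asymp(1+|t|)^{1/n-1}$. If $\mu(J)\le1$, or if $|t|\ge\mu(J)/2$ on $J$, then $\sigma$ is comparable to a constant on $J$. Otherwise $3J$ contains $\{|t|\le\mu(J)/2\}$, so that
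$$
1-\theta(J)\lesssim\mu(J)^{\frac2n-1},\qquad\|\sigma\|_{L^n(J)}\lesssim1\lesssim\|\sigma\|_{L^2(3J)}.
$$
Therefore $\A_n<\infty$. However, $M$ has two Euclidean ends, and $\RR$ is unbounded on $L^n$ by \cite{CCH}.

\begin{thebibliography}{99}

\bibitem{ABA} P.~Auscher and B.~Ben Ali, Maximal inequalities and Riesz transform estimates on $L^p$ spaces for Schr\"odinger operators with nonnegative potentials, Ann. Inst. Fourier 57 (2007), 1975--2013.

\bibitem{AC} P.~Auscher and T.~Coulhon, Riesz transform on manifolds and Poincar\'e inequalities, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 4 (2005), 531--555.

\bibitem{ACDH} P.~Auscher, T.~Coulhon, X.~T. Duong and S.~Hofmann, Riesz transform on manifolds and heat kernel regularity, Ann. Sci. \'Ecole Norm. Sup. (4) 37 (2004), 911--957.

\bibitem{Bakry} D.~Bakry, \'Etude des transformations de Riesz dans les vari\'et\'es riemanniennes \`a courbure de Ricci minor\'ee, S\'eminaire de Probabilit\'es XXI, Lecture Notes in Math. 1247, Springer, 1987, 137--172.

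\bibitem{Carron} G.~Carron, Riesz transform on manifolds with quadratic curvature decay, Rev. Mat. Iberoam. 33 (2017), 749--788.

\bibitem{CCH} G.~Carron, T.~Coulhon and A.~Hassell, Riesz transform and $L^p$-cohomology for manifolds with Euclidean ends, Duke Math. J. 133 (2006), 59--93.

\bibitem{CDLY} P.~Chen, X.~T. Duong, J.~Li and L.~Yan, Riesz transforms on complete Riemannian manifolds for $p>2$, arXiv:2611.35488.

\bibitem{CJLL} R.~Chen, R.~Jiang, B.~Li and H.-Q. Li, The Coulhon--Duong conjecture for the Riesz transform on complete Riemannian manifolds, arXiv:2609.23503.

\bibitem{CR} R.~R. Coifman and R.~Rochberg, Another characterization of BMO, Proc. Amer. Math. Soc. 79 (1980), 249--254.

\bibitem{Cowling} M.~Cowling, Harmonic analysis on semigroups, Ann. of Math. (2) 117 (1983), 267--283.

\bibitem{GH} C.~Guillarmou and A.~Hassell, Resolvent at low energy and Riesz transform for Schr\"odinger operators on asymptotically conic manifolds. I, Math. Ann. 341 (2008), 859--896.

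\bibitem{HS} A.~Hassell and A.~Sikora, Riesz transforms in one dimension, Indiana Univ. Math. J. 58 (2009), 823--852.

\bibitem{He} D.~He, Riesz transform on complete Riemannian manifolds via harmonic annihilation, arXiv:2612.03371.

\bibitem{KKW} N.~Kalton, P.~Kunstmann and L.~Weis, Perturbation and interpolation theorems for the $H^\infty$-calculus with applications to differential operators, Math. Ann. 336 (2006), 747--801.

\bibitem{KW} N.~Kalton and L.~Weis, The $H^\infty$-calculus and sums of closed operators, Math. Ann. 321 (2001), 319--345.

\bibitem{Li} H.-Q. Li, La transformation de Riesz sur les vari\'et\'es coniques, J. Funct. Anal. 168 (1999), 145--238.

\bibitem{Muck} B.~Muckenhoupt, Hardy's inequality with weights, Studia Math. 44 (1972), 31--38.

\bibitem{SS} A.~Seeger and C.~D. Sogge, On the boundedness of functions of (pseudo-)differential operators on compact manifolds, Duke Math. J. 59 (1989), 709--736.

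\bibitem{Str} R.~S. Strichartz, Analysis of the Laplacian on the complete Riemannian manifold, J. Funct. Anal. 52 (1983), 48--79.

\end{thebibliography}

\end{document}
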